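\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\rec}{\operatorname{rec}}
\newcommand{\cc}{\operatorname{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmpl}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title[Recession cones and faces]{Why do the recession cones of a
polyhedral complex meet along faces?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos Gil and Sombra proved that the recession cones of a polyhedral
complex form a complex when its support is connected and satisfies the
Minkowski-Weyl condition. We give a short proof of their theorem. It
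rests on the fact that a face of a polyhedron containing the midpoint
of two points of the polyhedron contains both of them. The same
argument applies to complexes with star-shaped or tropically convex
support.
\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a lattice and $N_{\R}=N\otimes\R$. By
\cite[\S~IV.3]{KKMS}, a toric scheme over a discrete valuation ring
(DVR) is encoded by a rational fan in $N_{\R}\times\R_{\ge0}$. In
practice one often starts from a polyhedral complex in $N_{\R}$, places
it at height one and takes the closed cones over its cells. These cones
fit together at positive height. At height zero one finds the recession
cones of the cells, and these may overlap even when the cells are
disjoint.

T.~Nishinou and B.~Siebert stated that this construction yields a fan
when the complex is strongly convex, rational and covers $N_{\R}$
\cite[Lemma~3.2]{NS}. J.~I.~Burgos Gil and M.~Sombra observed that the
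intersections of the cones had not been checked, and showed that the
construction can fail for other supports. They proved that it succeeds
if the support is connected and satisfies the Minkowski-Weyl condition,
a hypothesis that they credit to F.~Santos \cite[Theorem~3.4]{BS}.

Theirs is the only proof of this theorem known to us, and later
accounts such as \cite[Proposition~2.1.7]{BPS} refer to it. It joins
two cells by a polygonal path and sweeps this path along a common
recession direction. The resulting half-strip is covered by polyhedra,
and the shape of this covering at infinity provides a chain of cells.
Faces are then selected along the chain by a condition on relative
interiors, and their recession cones are compared.

In this note we prove the whole statement (Theorem~\ref{thm:main})
without these constructions. What has to be shown is that, if $u$ and
$w$ are recession directions of one cell and $u+w$ is a recession
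direction of another, then $u$ and $w$ are recession directions of the
second cell too. When the two cells share a ray of direction $u+w$
starting at a point $q$, this is read off from the identity
\[
  q+t(u+w)=\tfrac12(q+2tu)+\tfrac12(q+2tw).
\]
The general case follows because a connected set cannot be split into
two non-empty closed parts. This is Lemma~\ref{lem:key}; the rest is
routine work with linear inequalities, which we include in full. The
argument uses less than the stated hypothesis, and so it also handles
star-shaped supports (Corollary~\ref{cor:weak}) and tropical linear
spaces (Proposition~\ref{prop:trop}).

We use no result of \cite{BS}, but the idea of going to infinity in a
common direction and appealing to connectedness comes from there. Our
closed sets are the preimages of the boundary pieces of a polyhedron in
a partial compactification of $N_{\R}$. These pieces and their
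intersections were studied by J.~Rabinoff \cite[\S~3]{Rab} and by
B.~Osserman and Rabinoff \cite[\S~3]{OR}. The recognition of faces by
extremality is classical, see \cite[\S~18]{Roc}.

\section{Preliminaries on polyhedra and their cones}

Let $M_{\R}$ be the dual space of $N_{\R}$. By a \emph{polyhedron} we
mean a non-empty set
\begin{equation}\label{eq:poly}
  \Lambda=\{p\in N_{\R}\mid \langle x_i,p\rangle\ge a_i
  \text{ for all } i\in I\},
\end{equation}
with $I$ finite, $x_i\in M_{\R}$ and $a_i\in\R$. We call it
\emph{rational} if the $x_i$ and $a_i$ can be taken rational, and a
\emph{polyhedral cone} if the $a_i$ can be taken to be zero. We call it
\emph{strongly convex} if no line lies in it, that is, if the $x_i$
have no common zero other than~$0$.

A \emph{face} of $\Lambda$ is the set of points of $\Lambda$ where a
given linear form is minimal, provided that this set is non-empty.
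Thus, \emph{if the midpoint of two points of $\Lambda$ lies in a face,
then both points lie in that face}. We take two facts from linear
programming \cite[Chapters~7 and~8]{Sch}. First, a linear form that is
bounded below on $\Lambda$ attains its minimum. Second, the faces of
$\Lambda$ are exactly the non-empty sets obtained by turning some of
the inequalities \eqref{eq:poly} into equalities. In particular, a face
of a face is a face.

For a finite union $E$ of polyhedra and a point $p\in E$, put
\begin{gather*}
  \rec_p(E)=\{u\in N_{\R}\mid p+\R_{\ge0}u\subset E\},\qquad
  \rec(E)=\bigcap_{p\in E}\rec_p(E),\\
  \cc(E)=\overline{\R_{>0}(E\times\{1\})}\subset N_{\R}\times\R_{\ge0}.
\end{gather*}
For $\Lambda$ as in \eqref{eq:poly} and any $p\in\Lambda$, we have
\begin{align}
  \rec(\Lambda)=\rec_p(\Lambda)
  &=\{u\mid\langle x_i,u\rangle\ge0\text{ for all }i\},
  \label{eq:rec}\\
  \cc(\Lambda)
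  &=\{(u,t)\mid t\ge0,\ \langle x_i,u\rangle\ge ta_i
  \text{ for all }i\}.
  \label{eq:cone}
\end{align}
The first formula is immediate. The right-hand side of the second is
closed, its part with $t>0$ is $\R_{>0}(\Lambda\times\{1\})$, and each
of its points $z$ is the limit of the points $z+\varepsilon(p,1)$,
$\varepsilon>0$, of that part. It follows that $t=0$ cuts out the face
$\rec(\Lambda)\times\{0\}$ of $\cc(\Lambda)$, and that
$\cc(\Lambda)\cap\cc(\Gamma)=\cc(\Lambda\cap\Gamma)$ for every
polyhedron $\Gamma$ meeting~$\Lambda$.

The next lemma collects three standard facts about a single polyhedron.

\begin{lem}\label{lem:faces}
Let $\Lambda$ be a polyhedron.
\begin{enumerate}
\item\label{f:rec} Every face of $\rec(\Lambda)$ equals $\rec(F)$ for
  some face $F$ of $\Lambda$.
\item\label{f:cone} The faces of $\cc(\Lambda)$ not contained in
  $N_{\R}\times\{0\}$ are exactly the cones $\cc(F)$ with $F$ a face of
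  $\Lambda$.
\item\label{f:test} Let $\tau\subset\rec(\Lambda)$ be a polyhedral
  cone. If $u,w\in\rec(\Lambda)$ and $u+w\in\tau$ always imply
  $u\in\tau$, then $\tau$ is a face of $\rec(\Lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{f:rec} A face of $\rec(\Lambda)$ has the form
$\rec(\Lambda)\cap x^{\perp}$, where $x$ is the sum of some of the
$x_i$. This form is bounded below on $\Lambda$, so it has a minimum $m$
there. By \eqref{eq:rec}, the face $F=\Lambda\cap\{x=m\}$ has recession
cone $\rec(\Lambda)\cap x^{\perp}$.

\eqref{f:cone} Impose equality in \eqref{eq:cone} for $i$ in a subset
of $I$. The resulting face has a point with $t>0$ if and only if the
same equalities define a non-empty subset $F$ of $\Lambda$. In that
case it is $\cc(F)$, by \eqref{eq:cone} applied to $F$.

\eqref{f:test} Let $\sigma\supset\tau$ be the face of $\rec(\Lambda)$
cut out by those $x_i$ that vanish on $\tau$. Each remaining $x_i$ is
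positive at some vector of $\tau$, so all of them are positive at the
sum $v\in\tau$ of these vectors. If $u\in\sigma$, then
$w=\lambda v-u$ lies in $\rec(\Lambda)$ for large $\lambda$, and
$u+w\in\tau$. Hence $u\in\tau$, and so $\tau=\sigma$.
\end{proof}

\begin{defn}
A \emph{polyhedral complex} is a finite non-empty set $\Pi$ of
polyhedra, called its \emph{cells}, that is closed under taking faces
and in which every non-empty intersection of two cells is a face of
both. Its \emph{support} $|\Pi|$ is the union of its cells. It is
\emph{rational}, \emph{strongly convex} or \emph{conic} when each cell
is, respectively, rational, strongly convex or a polyhedral cone. A
\emph{fan} is a complex with the last two properties.
\end{defn}

Finiteness is also assumed, tacitly, in \cite{BS}. Without it, the
subdivision of $\R$ at the integers would contradict
Theorem~\ref{thm:main}\eqref{t:rec} below.

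\section{Complexes and their recession cones}

To a polyhedral complex $\Pi$ in $N_{\R}$ we attach the collections of
polyhedral cones
\[
  \rec(\Pi)=\{\rec(\Lambda)\mid\Lambda\in\Pi\},\qquad
  \cc(\Pi)=\{\cc(\Lambda),\ \rec(\Lambda)\times\{0\}\mid\Lambda\in\Pi\}.
\]
In general they are not complexes \cite[Example~3.1]{BS}.

\begin{defn}
A finite union $E$ of polyhedra satisfies the \emph{Minkowski-Weyl
condition} if $\rec_p(E)=\rec(E)$ for every $p\in E$.
\end{defn}

In \cite{BS} the condition is also given in a second form:
$E=\Delta+\sigma$, with $\Delta$ a finite union of polytopes and
$\sigma$ a polyhedral cone. Such a set satisfies our definition.
Indeed, $\sigma\subset\rec(E)$ because $E+\sigma=E$. If
$v\in\rec_p(E)$, write $p+tv=\delta_t+s_t$ with $\delta_t\in\Delta$ and
$s_t\in\sigma$. As $\Delta$ is bounded,
$v=\lim_{t\to\infty}s_t/t\in\sigma$.

\begin{thm}[Burgos Gil-Sombra]\label{thm:main}
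Suppose that the support of a polyhedral complex $\Pi$ in $N_{\R}$ is
connected and satisfies the Minkowski-Weyl condition.
\begin{enumerate}
\item\label{t:rec} The collection $\rec(\Pi)$ is a conic polyhedral
  complex with support $\rec(|\Pi|)$.
\item\label{t:cone} The collection $\cc(\Pi)$ is a conic polyhedral
  complex with support $\cc(|\Pi|)\subset N_{\R}\times\R_{\ge0}$.
\item\label{t:rat} Both are rational if $\Pi$ is rational, and both are
  fans if $\Pi$ is strongly convex.
\end{enumerate}
\end{thm}

The proof rests on one lemma. For $A\subset N_{\R}$ and $v\in N_{\R}$,
set
\[
  A^v=\{p\in N_{\R}\mid p+tv\in A\text{ for all sufficiently large }t\}.
\]
For $\Lambda$ as in \eqref{eq:poly}, the set $\Lambda^v$ is empty if
$v\notin\rec(\Lambda)$. If $v\in\rec(\Lambda)$, it contains $\Lambda$
and is defined by those inequalities in \eqref{eq:poly} for which
$\langle x_i,v\rangle=0$. In both cases \emph{$\Lambda^v$ is closed}.
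Moreover, every polyhedral complex $\Pi$ satisfies
\begin{equation}\label{eq:cover}
  |\Pi|^v=\bigcup_{\Lambda\in\Pi}\Lambda^v,
\end{equation}
because, for $p\in|\Pi|^v$, one of the finitely many intervals
$\{t\mid p+tv\in\Lambda\}$ must be unbounded above.

\begin{lem}\label{lem:key}
Let $\Pi$ be a polyhedral complex, $\Lambda_0\in\Pi$ and
$u,w\in\rec(\Lambda_0)$. Put $v=u+w$ and assume that $|\Pi|^v$ is
connected. Then every cone of $\rec(\Pi)$ that contains $v$ also
contains $u$ and $w$.
\end{lem}

\begin{proof}
Call a cell \emph{good} if its recession cone contains $u$ and $w$, and
\emph{bad} otherwise. Let $\Lambda$ be a good cell and $\Gamma$ a cell
with $\Lambda^v\cap\Gamma^v\ne\emptyset$. Then $\Lambda\cap\Gamma$
contains $q+\R_{\ge0}v$ for some $q$, and it is a face of $\Lambda$.
For every $t\ge0$, the point $q+tv$ of this face is the midpoint of
$q+2tu$ and $q+2tw$, which belong to $\Lambda$. These two points
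therefore lie in $\Lambda\cap\Gamma$, and so $\Gamma$ is good.

Hence the closed sets
\[
  \bigcup_{\Lambda\text{ good}}\Lambda^v
  \qquad\text{and}\qquad
  \bigcup_{\Gamma\text{ bad}}\Gamma^v
\]
are disjoint. Their union is connected by \eqref{eq:cover} and the
first contains $\Lambda_0$, so the second is empty. This says that
$v\notin\rec(\Gamma)$ for every bad cell $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $E=|\Pi|$.

\eqref{t:rec} Let $\Lambda\in\Pi$ and $v\in\rec(\Lambda)$. Taking
$p\in\Lambda$, we get $v\in\rec_p(E)=\rec(E)$. Therefore $E^v=E+\R v$,
which is connected, being a continuous image of $E\times\R$. So
Lemma~\ref{lem:key} applies to all $u,w\in\rec(\Lambda)$. For any
$\Gamma\in\Pi$, it shows that $\tau=\rec(\Lambda)\cap\rec(\Gamma)$
satisfies the hypothesis of Lemma~\ref{lem:faces}\eqref{f:test}. Thus
$\tau$ is a face of $\rec(\Lambda)$ and, by symmetry, of
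$\rec(\Gamma)$. By Lemma~\ref{lem:faces}\eqref{f:rec}, $\rec(\Pi)$ is
closed under taking faces, so it is a complex.

We have just seen that $|\rec(\Pi)|\subset\rec(E)$. Conversely, if
$v\in\rec(E)$, then $E^v\ne\emptyset$. By \eqref{eq:cover} some
$\Lambda^v$ is non-empty, that is, $v\in\rec(\Lambda)$.

\eqref{t:cone} A face of $\cc(\Lambda)$ lying in $N_{\R}\times\{0\}$ is
a face of $\rec(\Lambda)\times\{0\}$. Hence $\cc(\Pi)$ is closed under
taking faces, by parts \eqref{f:rec} and \eqref{f:cone} of
Lemma~\ref{lem:faces}. Let $A,B\in\cc(\Pi)$ come from the cells
$\Lambda,\Gamma$. If $A\cap B$ has a point with $t>0$, then
$A=\cc(\Lambda)$, $B=\cc(\Gamma)$ and the two cells meet. In this case
$A\cap B=\cc(\Lambda\cap\Gamma)$ is a face of $A$ and of $B$ by
Lemma~\ref{lem:faces}\eqref{f:cone}. Otherwise
\[
  A\cap B=(\rec(\Lambda)\cap\rec(\Gamma))\times\{0\}.
\]
By \eqref{t:rec}, this is a face of $\rec(\Lambda)\times\{0\}$, hence
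of $A$, and likewise of $B$. So $\cc(\Pi)$ is a complex. Its support is
$\bigcup_{\Lambda}\cc(\Lambda)=\cc(E)$, since closure commutes with
finite unions.

\eqref{t:rat} If the inequalities \eqref{eq:poly} are rational, so are
those in \eqref{eq:rec} and \eqref{eq:cone}. If the forms $x_i$, which
define both $\Lambda$ and $\rec(\Lambda)$, have no common zero other
than $0$, the same holds for the forms $t$ and $x_i-a_it$, which define
$\cc(\Lambda)$.
\end{proof}

Apart from the computation of $|\rec(\Pi)|$, the hypothesis served only
to show that the sets $E^v$ are connected. This gives the following
extension.

\begin{cor}\label{cor:weak}
Let $\Pi$ be a polyhedral complex such that every non-empty set
$|\Pi|^v$ is connected. Then all the conclusions of
Theorem~\ref{thm:main} hold, except possibly the equality
$|\rec(\Pi)|=\rec(|\Pi|)$. This applies whenever $|\Pi|$ is
star-shaped.
\end{cor}

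\begin{proof}
Only the last assertion remains to be proved. After a translation,
$E=|\Pi|$ is star-shaped about $0$. If $p\in E^v$ and $0<\lambda\le1$,
then $\lambda p+tv=\lambda(p+\lambda^{-1}tv)\in E$ for large $t$, so
$\lambda p\in E^v$. As $E^v$ is closed by \eqref{eq:cover}, it contains
the whole segment from $p$ to $0$. Hence it is connected.
\end{proof}

\begin{exmpl}
The union $E$ of the two non-negative coordinate half-axes of $\R^2$ is
star-shaped. It fails the Minkowski-Weyl condition, since $\rec_0(E)=E$
and $\rec(E)=\{0\}$. Every complex $\Pi$ with support $E$ has
$|\rec(\Pi)|=E$, so the exception in Corollary~\ref{cor:weak} does
occur.
\end{exmpl}

\section{Toric schemes and tropical linear spaces}

Let $\Pi$ be a strongly convex rational polyhedral complex satisfying
the hypothesis of Theorem~\ref{thm:main} or that of
Corollary~\ref{cor:weak}. Then $\cc(\Pi)$ is a rational fan in
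$N_{\R}\times\R_{\ge0}$, and so it defines a toric scheme over any DVR
\cite[\S~IV.3]{KKMS}. We finish with a family of such complexes coming
from tropical geometry.

Put $\one=(1,\dots,1)\in\Z^{n+1}$ and $N=\Z^{n+1}/\Z\one$.

\begin{defn}
A subset of $N_{\R}$ is \emph{tropically convex} if its preimage in
$\R^{n+1}$ is closed under the coordinatewise maximum.
\end{defn}

\begin{prop}\label{prop:trop}
If a polyhedral complex $\Pi$ in $N_{\R}$ has tropically convex
support, then $\rec(\Pi)$ and $\cc(\Pi)$ are conic polyhedral
complexes. They are rational fans if $\Pi$ is strongly convex and
rational.
\end{prop}

\begin{proof}
Let $A\subset\R^{n+1}$ be the preimage of $|\Pi|$. By
Corollary~\ref{cor:weak}, it suffices to show that each non-empty set
$A^v$, $v\in\R^{n+1}$, is connected. Given $p,q\in A^v$, consider the
continuous map $f\colon\R^2\to\R^{n+1}$ given by
$f(\lambda,\mu)=\max(p+\lambda\one,q+\mu\one)$. For large $t$,
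\[
  f(\lambda,\mu)+tv=\max(p+tv+\lambda\one,\,q+tv+\mu\one)\in A,
\]
so $f(\R^2)$ is a connected subset of $A^v$. It contains $p$ and $q$,
since $p=f(0,-s)$ and $q=f(-s,0)$ for large $s$.
\end{proof}

Tropical linear spaces are tropically convex, see for instance
\cite[\S~2.3]{Ham}. Thus every strongly convex rational polyhedral
complex whose support is a tropical linear space defines a toric scheme
over a DVR, with no need to subdivide it.

\begin{thebibliography}{KKMS73}

\bibitem[BPS14]{BPS}
J.~I. Burgos Gil, P.~Philippon and M.~Sombra, \emph{Arithmetic geometry
of toric varieties. Metrics, measures and heights}, Ast\'erisque
\textbf{360} (2014).

\bibitem[BS11]{BS}
J.~I. Burgos Gil and M.~Sombra, \emph{When do the recession cones of a
polyhedral complex form a fan?}, Discrete Comput. Geom. \textbf{46}
(2011), 789--798; arXiv:1008.2608.

\bibitem[Ham15]{Ham}
S.~Hampe, \emph{Tropical linear spaces and tropical convexity},
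Electron. J. Combin. \textbf{22} (2015), no.~4; arXiv:1505.02045.

\bibitem[KKMS73]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal
embeddings I}, Lecture Notes in Math., vol.~339, Springer, 1973.

\bibitem[NS06]{NS}
T.~Nishinou and B.~Siebert, \emph{Toric degenerations of toric
varieties and tropical curves}, Duke Math. J. \textbf{135} (2006),
1--51.

\bibitem[OR13]{OR}
B.~Osserman and J.~Rabinoff, \emph{Lifting non-proper tropical
intersections}, Tropical and non-Archimedean geometry, Contemp. Math.,
vol.~605, Amer. Math. Soc., 2013, pp.~15--44; arXiv:1109.5733.

\bibitem[Rab12]{Rab}
J.~Rabinoff, \emph{Tropical analytic geometry, Newton polygons, and
tropical intersections}, Adv. Math. \textbf{229} (2012), 3192--3255;
arXiv:1007.2665.

\bibitem[Roc70]{Roc}
R.~T. Rockafellar, \emph{Convex analysis}, Princeton Univ. Press, 1970.

\bibitem[Sch86]{Sch}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley,
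1986.

\end{thebibliography}

\end{document}
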